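\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\DD{\mathbb D}\def\BB{\mathbb B}\def\TT{\mathbb T}
\def\OO{\mathcal O}\def\cA{\mathcal A}\def\cH{\mathcal H}\def\cW{\mathcal W}
\def\cF{\mathcal F}\def\cK{\mathcal K}
\def\la{\lambda}\def\eps{\varepsilon}\def\ov{\overline}\def\pa{\partial}
\def\lan{\langle}\def\ran{\rangle}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title[Geodesics and the Green function]{Geodesics from the Green function,\\ and the Lempert theorem for $m$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
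We prove a Lempert theorem which needs neither convexity nor smoothness. In a bounded hyperconvex domain, if the Azukawa and Carath\'eodory metrics agree at a complex extreme point of a Carath\'eodory indicatrix, then this vector is tangent to a complex geodesic. Consequently, equality of the Green and Carath\'eodory functions forces equality of the Carath\'eodory and Kobayashi distances. If the boundary of the indicatrix contains no discs, it is equivalent to equality with the Lempert function. We also measure the failure of the Lempert theorem for $m$ points: the optimal loss is $\frac1\pi\log m+O(1)$ in balanced convex domains and $\sqrt{\log m}+O(1)$ in Euclidean balls.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Idea of extremals and geodesics}
The Lempert theorem \cite{Le} says that in a convex domain the Carath\'eodory distance equals the Lempert function, so extremal discs have left inverses. There are two natural ways of going further: one may leave convex domains, or use more than two points.

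In the first direction the theorem has been established class by class, recently for $\CC$-convex domains with $\mathcal C^{1,\alpha}$ ($\alpha>1/2$) and $\mathcal C^1$ boundaries \cite{Ed,Gu}. Here we look for an intrinsic criterion. The pluricomplex Green function lies between the Carath\'eodory and Lempert functions, and Poletsky \cite[\S2.3]{Po} pointed out that hardly anything is known about equalities among these three outside the convex case. We show that equality of the two \emph{smaller} objects, whose definitions involve no discs, already produces geodesics. In dimension one this is the classical characterization of the disc by equality of the analytic and logarithmic capacities, see \cite{Mi}. In higher dimensions the usual source of curves is the Monge--Amp\`ere foliation \cite{BK}. It requires smoothness which the Green function lacks, and it does not tell whether the leaves are discs.

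The second direction is the theory of $m$-extremals and $m$-geodesics \cite{ALY,KZ,Wa}. Warszawski \cite{Wa}, whose paper is our starting point, proved that 3-extremals of the ball are 3-geodesics and that this fails in some balanced convex domains. For $m\ge4$ it fails in the ball \cite{KZ}. We determine the size of the failure.

\subsection{Notation and definitions}
Let $\DD$ be the unit disc, $\TT:=\pa\DD$, and let $D\subset\CC^n$ be a bounded domain. We write $c,k,\ell$ for its Carath\'eodory distance, Kobayashi distance and Lempert function, and $\gamma,\varkappa$ for the Carath\'eodory--Reiffen and Kobayashi--Royden metrics. Thus
$$c^*(p,z):=\tanh c(p,z)=\max|F(z)|,\qquad\gamma(p;v)=\max|F'(p)v|,$$
where $F\in\OO(D,\DD)$, $F(p)=0$. The \emph{Green function} $g(p,\cdot)$ is the supremum of all negative plurisubharmonic $u$ on $D$ with $u\le\log|\cdot-p|+O(1)$. The \emph{Azukawa metric} is
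$$A(p;v):=\limsup_{\la\to0}e^{g(p,p+\la v)}/|\la|.$$
We use the following standard facts \cite{JP}:
\begin{gather}
c\le k\le\ell,\qquad\log c^*\le g\le\log\tanh\ell,\qquad\gamma\le A\le\varkappa,\label{chain}\\
c^*(p,p+w)=\gamma(p;w)+O(|w|^2).\label{der}
\end{gather}
The metric $\varkappa$ is upper semicontinuous and $k$ is its integrated form. The domain is \emph{hyperconvex} if it has a negative continuous plurisubharmonic exhaustion function. It is then pseudoconvex and taut, and $e^{g(p,\cdot)}$ is continuous and tends to 1 at $\pa D$ \cite{De}.

The \emph{indicatrix} $I_p:=\{v:\gamma(p;v)\le1\}$ is a compact convex body. A point $v\in I_p$ is \emph{complex extreme} if $v+\DD w\subset I_p$ implies $w=0$. Every extreme point is complex extreme.

A map $f\in\OO(\DD,D)$ is a \emph{weak $m$-extremal} if its values at some $m$ distinct points are not interpolated by any disc with relatively compact image in $D$. It is an \emph{$m$-geodesic} if $F\circ f$ is a non-constant Blaschke product of degree less than $m$ for some $F\in\OO(D,\DD)$. A \emph{geodesic} is a 2-geodesic.

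Let $m\ge2$, let $\la_1,\dots,\la_m\in\DD$ be distinct and $z_1,\dots,z_m\in D$. We call the data $\la_j\mapsto z_j$ \emph{admissible} if for every $F\in\OO(D,\DD)$ the scalar problem $\la_j\mapsto F(z_j)$ has a solution in $\OO(\DD,\ov\DD)$. For a balanced convex $D$ let $K_m(D)$ be the infimum of those $K$ for which all admissible data are interpolated by maps from $\OO(\DD,KD)$. The equality $K_m(D)=1$ expresses that all weak $m$-extremals are $m$-geodesics. The Lempert theorem reads $K_2(D)=1$.

\subsection{Main results}
The central result is Theorem \ref{main}: \textbf{in a bounded hyperconvex domain, a complex extreme point $v$ of $I_p$ is tangent to a geodesic if and only if $A(p;v)=\gamma(p;v)$}. The hypothesis concerns one vector at one point. Neither hyperconvexity nor extremality can be dropped (Remark \ref{sharp}).

There are two global consequences. If $\pa I_p$ contains no affine discs, then \textbf{equality of the Azukawa and Carath\'eodory metrics at $p$ is equivalent to $c(p,\cdot)=\ell(p,\cdot)$} (Theorem \ref{equiv}). With no assumption on the indicatrices, \textbf{$g=\log c^*$ implies that $c=k$ and that $D$ is contractible} (Theorem \ref{global}). We do not know whether $c=\ell$ in this generality (P\ref{p1}). Equality of the two \emph{larger} functions does not suffice, since Teichm\"uller spaces of closed surfaces of genus at least two have $g=\log\tanh\ell$ \cite{Kr} but $c\ne k$ \cite{Ma}.

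The final step in the proof of Theorem \ref{main}, an expansion in powers of a unimodular function, is the idea of Wermer's embedding theorem \cite{We}. The Dirichlet property on which that theorem rests is not available here. We replace it by blowing up the point $p$ and studying a joint numerical range. Operator theory was first applied to the Lempert theorem, in a different way, by Agler \cite{Ag}.

Sections \ref{planar}--\ref{ball} are independent of the above. We show that \textbf{the Lempert theorem for $m$ points holds up to the factor $\frac1\pi\log m+O(1)$ in all balanced convex domains, and up to $\sqrt{\log m}+O(1)$ in all Euclidean balls, and both factors are optimal} (Theorems \ref{bal} and \ref{euc}). Logarithmic bounds for finite rank operators on the disc algebra are known, see \cite{Bo} and \cite[Chapter 4]{Pi}, and an estimate $O(\log m)$ can be derived by those methods. For a single multiple node the constant $1/\pi$ goes back to Landau \cite{La}; see also \cite[Section 2]{Ha}. Our contribution is the sharp asymptotics for arbitrary nodes, and the square root in the ball.

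The labels (P$n$) refer to the problems in the last section.

\section{Hyperconvex domains}
In this section and the next one, $D\subset\CC^n$ is bounded and hyperconvex. Uniqueness of geodesics follows from a perturbation familiar from the convex case (cf. \cite[Chapter 11]{JP}), which we apply to the functions $H\circ f$ rather than to $f$.

\begin{lem}\label{uniq}
If $v$ is a complex extreme point of $I_p$, then there is at most one $f\in\OO(\DD,D)$ with $f(0)=p$ and $f'(0)=v$.
\end{lem}

\begin{proof}
Suppose that $f,h$ are two such maps and $f-h=\la^jw+O(\la^{j+1})$, where $j\ge2$, $w\neq0$. For $a\in\DD$ the function
$$\psi(\la):=\tfrac12+\tfrac14(a\la^{1-j}+\ov a\la^{j-1})$$
maps $\TT$ into $[0,1]$. Let $H\in\OO(D,\DD)$, $H(p)=0$. Then $H\circ h+\psi\,(H\circ f-H\circ h)$ is bounded and holomorphic in $\DD$, and its boundary values lie in $\ov\DD$. Its derivative at 0 is $H'(p)(v+aw/4)$. Hence $v+aw/4\in I_p$ for all $a\in\DD$, a contradiction.
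\end{proof}

\begin{thm}\label{main}
Let $p\in D$ and let $v$ be a complex extreme point of $I_p$. Then the following conditions are equivalent:
\begin{enumerate}[$(a)$]
\item $A(p;v)=\gamma(p;v)$,
\item $\varkappa(p;v)=\gamma(p;v)$,
\item there is a geodesic $f$ with $f(0)=p$ and $f'(0)=v$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\gamma(p;v)=1$, so $(c)\Rightarrow(b)\Rightarrow(a)$ by \eqref{chain}. Assume $(a)$. We may take $p=0$, and we write $g=g(0,\cdot)$. Choose $F\in\OO(D,\DD)$ with $F(0)=0$ and $F'(0)v=1$. Fix $r\in(0,1)$ and define the compact sets
$$S:=\{g=\log r\},\qquad X:=\{z\in S:|F(z)|=r\}.$$
For $H\in\OO(D)$ let $H_j$ be the homogeneous part of degree $j$ of its Taylor series at 0. Consider the algebra of meromorphic functions
$$\cA:=\{H/F^j:\ j\ge0,\ H\in\OO(D),\ \ord_0H\ge j\}.$$
It contains $\OO(D)$, its elements are continuous on $X$, and it has the character
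$$\chi(a):=\lim_{\la\to0}a(\la v),\qquad\chi(H/F^j)=H_j(v).$$

\emph{Step 1. There is a probability measure $\mu$ on $X$ with $\chi(a)=\int a\,d\mu$ for $a\in\cA$.}

Let $\ord_0H\ge j\ge1$ and $M>\max_S|H|$. The function $u:=\log r+\frac1j\log(|H|/M)$ is smaller than $g$ near $S$. So the function equal to $\max(u,g)$ on $\{g<\log r\}$ and to $g$ elsewhere is plurisubharmonic. It is negative by the maximum principle and has a logarithmic pole at 0. Hence $u\le g$ near 0. Since $A(0;v)=1$, this gives
$$|H_j(v)|\le r^{-j}\max_S|H|.$$
Given $a=H/F^j\in\cA$, apply this to $HF^l$, $l\ge1$:
$$|\chi(a)|\le\max_S\ r^{-j}|H|\,(|F|/r)^l.$$
On $S$ we have $|F|\le e^g=r$. Letting $l\to\infty$, we see that $X\ne\emptyset$ (take $a=1$) and that $|\chi(a)|\le\max_X|a|$. As $\chi(1)=1$, the Hahn--Banach theorem provides $\mu$.

\emph{Step 2. A commuting tuple with numerical range in $I_0$.}

Let $\cH$ be the closure of $\cA$ in $L^2(\mu)$ and let $M_a$ be multiplication by $a\in\cA$ on $\cH$. Step 1 and density give
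\begin{equation}\label{eig}
\lan M_ax,1\ran=\chi(a)\lan x,1\ran,\qquad x\in\cH.
\end{equation}
The operator $U:=M_{F/r}$ is an isometry. Let $Q$ be the orthogonal projection onto $\cW:=\cH\ominus U\cH$. Since $\chi(F)=0$, we have $1\in\cW$ by \eqref{eig}. Every $M_a$ preserves $U\cH$, so
$$\pi(a):=QM_a|_{\cW}$$
defines a homomorphism of $\cA$, and it vanishes on $F\cA$. The vectors $\pi(a)1=Qa$ are dense in $\cW$, and $\pi(a)^*1=\ov{\chi(a)}\,1$ by \eqref{eig}.

Put $Y_i:=\pi(z_i/F)$ and $Y:=(Y_1,\dots,Y_n)$. Then $Y_i^*1=\ov v_i1$. If $\ord_0H\ge j$, then $(H-H_j)/F^j\in F\cA$. Therefore
\begin{equation}\label{sym}
\pi(H/F^j)=H_j(Y).
\end{equation}
Let $H\in\OO(D,\DD)$, $H(0)=0$. On $X$ we have $|H|\le e^g=|F|$, so $\|H_1(Y)\|\le1$ by \eqref{sym}. Thus the set
$$N:=\{(\lan Y_1x,x\ran,\dots,\lan Y_nx,x\ran):\ x\in\cW,\ \|x\|=1\}$$
is contained in $I_0$. Taking $x=1$ we see that $v\in N$.

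\emph{Step 3. $\cW=\CC\cdot1$.}

Suppose that the complex linear span $E$ of $N-v$ is non-zero. Since $\conv N\subset I_0$ and $v$ is complex extreme, 0 is not an interior point of $\conv(N-v)$ in $E$. Hence there is a complex linear functional $\eta$ on $\CC^n$, not identically zero on $E$, with $\re\eta\le0$ on $N-v$.

The operator $T:=\eta(Y)-\eta(v)$ satisfies $T+T^*\le0$ and $T^*1=0$. So $\lan(T+T^*)1,1\ran=0$, whence $(T+T^*)1=0$ and $T1=0$. (This is the usual proof that eigenvalues on the boundary of a numerical range are reducing.) But $T$ commutes with every $\pi(a)$, and the vectors $\pi(a)1$ are dense. Thus $T=0$, so $\eta$ vanishes on $N-v$, a contradiction.

We have shown that $N=\{v\}$, so each $Y_i$ is the scalar $v_i$. By \eqref{sym} every $\pi(a)$ is scalar, and the claim follows from density of the vectors $\pi(a)1$.

\emph{Step 4. Construction of the disc.}

By Step 3 we have $\cH=\CC\cdot1\oplus U\cH$. Hence the vectors $U^j1$ are orthonormal and
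$$x-\sum_{j<l}\lan x,U^j1\ran U^j1\in U^l\cH,\qquad x\in\cH,\ l\ge1.$$
For $a\in\cA$ define a function in the Hardy space $H^2(\DD)$ by
$$\Phi(a)(\la):=\sum_{j\ge0}\lan a,U^j1\ran\la^j.$$
Let $P_a$ be the part of this series of degree less than $l$. For $a,b\in\cA$ we have
$$ab=M_ab\equiv P_b(U)a\equiv P_b(U)P_a(U)1\pmod{U^l\cH}.$$
Since $l$ is arbitrary, $\Phi(ab)=\Phi(a)\Phi(b)$. Moreover $\Phi(1)=1$, $\Phi(F)(\la)=r\la$ and $\Phi(a)(0)=\chi(a)$.

For $\la\in\DD$ and $H\in\OO(D)$ we have $|\Phi(H)(\la)|\le(1-|\la|^2)^{-1/2}\max_X|H|$. So $H\mapsto\Phi(H)(\la)$ is a continuous character of $\OO(D)$. As $D$ is pseudoconvex, it is the evaluation at a point $f_r(\la)\in D$. The coordinates of $f_r$ are the holomorphic functions $\Phi(z_i)=r\la\,\Phi(z_i/F)$. Therefore
$$f_r\in\OO(\DD,D),\qquad f_r(0)=0,\qquad f_r'(0)=rv,\qquad F(f_r(\la))=r\la.$$
Let $r\to1$. By tautness a subsequence converges to a map $f\in\OO(\DD,D)$ with $f(0)=0$, $f'(0)=v$ and $F\circ f=\mathrm{id}_\DD$.
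\end{proof}

Since $I_p$ is the convex hull of its extreme points, we obtain

\begin{cor}\label{hull}
The set $I_p$ is the convex hull of $\{A(p;\cdot)\le1\}$ if and only if it is the convex hull of $\{\varkappa(p;\cdot)\le1\}$.
\end{cor}

\begin{rem}\label{sharp}
$(a)$ Tautness cannot replace hyperconvexity. In $\DD\setminus\{0\}$ we have $g=\log c^*$, but there are no geodesics.

$(b)$ Extremality of $v$ is needed. Let $D_\eps$ be the component containing 0 of the analytic polyhedron
$$\{z\in\CC^2:|z_1|<1,\ |z_2^2-z_1^2(1-2z_1)|<\eps\},$$
and let $v:=(1,1)$. The curve $z_1=(1-t^2)/2$, $z_2=tz_1$, where $|1-t^2|<2$, lies in $D_\eps$. Both zeros $t=\pm1$ of $z_1$ are mapped to the origin, so the maximum principle gives $g(0,z)=\log|z_1|$ on the curve. One of its branches is tangent to $v$. In a bounded hyperconvex domain $e^{g(0,z)}/A(0;z)\to1$ as $z\to0$, and $A$ is continuous \cite{Zw}. Hence $A(0;v)=1=\gamma(0;v)$.

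A geodesic with $f(0)=0$ and $f'(0)=v$ would have $f_1(\la)=\la$. If such geodesics existed for arbitrarily small $\eps$, a limit of their second coordinates would be a holomorphic square root of $\la^2(1-2\la)$ in $\DD$, which is impossible.
\end{rem}

\section{The Green function and the Lempert theorem}

\begin{thm}\label{equiv}
Let $p\in D$ and assume that all points of $\pa I_p$ are complex extreme. Then the following conditions are equivalent:
\begin{enumerate}[$(a)$]
\item $A(p;\cdot)=\gamma(p;\cdot)$,
\item $g(p,\cdot)=\log c^*(p,\cdot)$,
\item $\ell(p,\cdot)=c(p,\cdot)$,
\item every point of $D$ lies on a geodesic through $p$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications $(d)\Rightarrow(c)\Rightarrow(b)\Rightarrow(a)$ follow from \eqref{chain} and \eqref{der}. Assume $(a)$. By Theorem \ref{main}, for every $v\in\pa I_p$ there is a geodesic $f_v$ with $f_v(0)=p$ and $f_v'(0)=v$. By Lemma \ref{uniq} and tautness it depends continuously on $v$. So
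$$\Psi(tv):=f_v(t),\qquad v\in\pa I_p,\ 0\le t<1,$$
defines a continuous map from the interior of $I_p$ to $D$. Since $c^*(p,\Psi(w))=\gamma(p;w)$, this map is proper and $\Psi^{-1}(p)=\{0\}$. The Cauchy estimates give $\Psi(w)=p+w+O(|w|^2)$. Thus $\Psi$ has degree one, and so it is surjective.
\end{proof}

For arbitrary indicatrices we need the following observation.

\begin{lem}\label{tight}
Assume that $g(z,\cdot)=\log c^*(z,\cdot)$. Let $F\in\OO(D,\DD)$ satisfy $F(z)=0$ and $|F(p)|=c^*(z,p)$ for some $p\ne z$. Then $\max_{v\in I_z}|F'(z)v|=1$.
\end{lem}

\begin{proof}
Suppose that the maximum is less than 1. By \eqref{der} we have $|F|<c^*(z,\cdot)$ on the boundary of a small closed ball about $z$ which does not contain $p$. For small $\delta>0$ we then have $(1-\delta)\log|F|<g(z,\cdot)$ near this sphere. The function equal to $g(z,\cdot)$ in the ball and to $\max\{g(z,\cdot),(1-\delta)\log|F|\}$ outside is a competitor in the definition of $g(z,\cdot)$. At $p$ this gives $(1-\delta)g(z,p)\le g(z,p)$, although $-\infty<g(z,p)<0$.
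\end{proof}

\begin{thm}\label{global}
If $g=\log c^*$ on $D\times D$, then $c=k$ and $D$ is contractible.
\end{thm}

\begin{proof}
Fix $p\in D$. For $z\ne p$ put $t:=c^*(p,z)$ and
$$\cF_z:=\{F\in\OO(D,\DD):F(p)=0,\ F(z)=t\}.$$
This set is non-empty, compact and convex. For $F\in\cF_z$, Lemma \ref{tight} applied to $(F-t)/(1-tF)$ shows that $F'(z)$ has norm $1-t^2$ in the norm dual to $\gamma(z;\cdot)$. Separating the convex set $\{F'(z):F\in\cF_z\}$ from the open dual ball of that radius, we find $v\in\pa I_z$ with
\begin{equation}\label{desc}
\re F'(z)v\ge1-t^2,\qquad F\in\cF_z.
\end{equation}
For small $\eps>0$ choose $F_\eps\in\cF_{z-\eps v}$. Then
$$c^*(p,z-\eps v)=\re F_\eps(z-\eps v)\le t-\eps\re F_\eps'(z)v+O(\eps^2).$$
All limit points of $F_\eps$ as $\eps\to0$ belong to $\cF_z$. Hence \eqref{desc} gives
\begin{equation}\label{c}
c(p,z-\eps v)\le c(p,z)-\eps+o(\eps).
\end{equation}

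By \eqref{der} we have $A=\gamma$. So by Corollary \ref{hull} the vector $v$ is a convex combination $\sum t_jv_j$ with $\varkappa(z;v_j)\le1$. Integrate $\varkappa$ along the polygonal line starting at $z$ with edges $-\eps t_jv_j$. By upper semicontinuity,
\begin{equation}\label{k}
k(z,z-\eps v)\le\eps+o(\eps).
\end{equation}

Let $q\in D$ and $0<\theta<1$. The continuous function $c(p,\cdot)+\theta k(\cdot,q)$ tends to $\infty$ at $\pa D$, because $c^*=e^g$. So it attains its minimum. By \eqref{c} and \eqref{k} this cannot happen at a point $z\ne p$. Comparing the values at $p$ and $q$, we get $\theta k(p,q)\le c(p,q)$. Therefore $c=k$.

Finally, consider the pairs $(z,v)$, $z\ne p$, with $\re F'(z)v>0$ for all $F\in\cF_z$. They form an open set with non-empty convex fibres, so a partition of unity gives a smooth section $v(z)$. By the computation leading to \eqref{c}, the function $c^*(p,\cdot)$ decreases along the flow of $-v$, at a rate bounded below on compact subsets of $D\setminus\{p\}$. Its sublevel sets are compact and shrink to $p$. After cutting the field off near $p$, the flow thus carries any compact set into a Euclidean ball about $p$ contained in $D$. So all homotopy groups of $D$ vanish, and $D$ is contractible.
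\end{proof}

\section{The planar case of the $m$-point problem}\label{planar}
From now on $m\ge2$, and $C$ denotes absolute constants. For the upper bounds we move the nodes $\la_j$ to the upper half-plane, and $H^2$, $H^\infty$ are the Hardy spaces of that half-plane. We repeatedly use that $\int_\RR u_1u_2=0$ for $u_1,u_2\in H^2$. A kernel on $\RR^2$ is identified with its operator on $L^2(\RR)$.

Let $B(s):=\prod_j(s-\la_j)/(s-\ov\la_j)$. The $m-1$ real solutions of $B=1$ divide $\RR$ into open intervals $J_1,\dots,J_m$, numbered from left to right, with $\int_{J_j}|B'|=2\pi$. Let $J(t)$ be the interval containing $t$, and let $\rho(t)$ be the distance from $t$ to its nearest endpoint. Put
$$h_t(s):=\frac{\rho(t)}{\rho(t)-i(s-t)},\qquad q_t(s):=1-\ov{B(t)}B(s)h_t(s).$$
Then $h_t,q_t\in H^\infty$, while $(1-h_t)/(s-t)$ and $q_t/(s-t)$ belong to $H^2$. Let $L(t,s):=1/|t-s|$ if $J(s)\ne J(t)$, and $L(t,s):=0$ otherwise.

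\begin{lem}\label{ker}
We have $\|L\|\le2\log m+C$. Moreover,
$$\frac{|q_t(s)|}{|s-t|}\le L(t,s)+e(t,s)$$
for some kernel $e\ge0$ with $\|e\|\le C$.
\end{lem}

\begin{proof}
The first claim is the classical triangular truncation estimate. Let $T$ be the singular integral with kernel $1/(t-s)$, so that $\|T\|=\pi$. Let $P_j$ be multiplication by the indicator of $J_j$, and $V_\theta:=\sum_je^{ij\theta}P_j$. With
$$\sigma(\theta):=2\sum_{l=1}^{m-1}\sin l\theta+\sin m\theta=(1-\cos m\theta)\cot\frac\theta2$$
we have
$$L=\sum_{j,l}\sgn(j-l)P_jTP_l=\frac1{2\pi i}\int_{-\pi}^\pi\sigma(\theta)V_\theta TV_\theta^*\,d\theta.$$
Hence $\|L\|\le\int_0^\pi\sigma\le2\int_0^{m\pi}(1-\cos u)\frac{du}u\le2\log m+C$.

We define $e$ as a sum of three kernels. If $s\notin J(t)$, then $|s-t|\ge\rho(t)$ and
$$\frac{|q_t(s)|}{|s-t|}\le L(t,s)+\frac{\rho(t)}{(s-t)^2}.$$
The last kernel, restricted to $|s-t|\ge\rho(t)$, is dominated by a constant multiple of the Hardy--Littlewood maximal operator.

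If $s$ and $t$ lie in the same interval $J$, then
$$\frac{|q_t(s)|}{|s-t|}\le\frac{|B(s)-B(t)|}{|s-t|}+\frac1{\sqrt{\rho(t)^2+(s-t)^2}}.$$
It suffices to bound these two kernels on each $L^2(J)$. The formula for the norm of the reproducing kernel of $H^2\ominus BH^2$ reads
$$\int_\RR\frac{|B(s)-B(t)|^2}{(s-t)^2}\,ds=2\pi|B'(t)|,$$
so the first kernel has Hilbert--Schmidt norm at most $2\pi$. The second is at most $3\sum_a(|t-a|+|s-a|)^{-1}$, where $a$ runs over the finite endpoints of $J$. By Hilbert's inequality its norm is at most $6\pi$.
\end{proof}

\section{Balanced convex domains}
Let $D$ be the open unit ball of a norm on $\CC^n$, and let $D^\circ$ be the closed dual ball. In the lower bounds, the next lemma disposes of the non-linear test functions.

\begin{lem}\label{jet}
Let $P:\CC\to\CC^n$ be a polynomial map with $\ord_0P\ge m/2$. Assume that for every $\xi\in D^\circ$ there is $\varphi_\xi\in\OO(\DD,\ov\DD)$ with $\varphi_\xi=\xi\circ P+O(\la^m)$. Then for every $K>K_m(D)$ there is $f\in\OO(\DD,K\ov D)$ with $f=P+O(\la^m)$.
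\end{lem}

\begin{proof}
Fix $\theta,\delta\in(0,1)$ with $P(\delta\ov\DD)\subset D$, and let $\la_j:=\eps e^{2\pi ij/m}$, $0<\eps<\delta$. We claim that the data $\la_j\mapsto\theta P(\la_j)$ are admissible for small $\eps$.

After composing with an automorphism of $\DD$, it suffices to test functions $F$ with $F(0)=0$. Then $\xi:=F'(0)\in D^\circ$. The function $F(\theta P)-\theta\varphi_\xi$ is bounded by 2 on $\delta\DD$, and it is $O(\la^m)$ because $\ord_0P\ge m/2$. So its values at the nodes have modulus at most $2(\eps/\delta)^m$, and its Lagrange interpolation polynomial is bounded on $\DD$ by $2m\eps\delta^{-m}$. Once this number is less than $1-\theta$, adding the polynomial to $\theta\varphi_\xi$ solves the scalar problem.

Thus there are $f_\eps\in\OO(\DD,KD)$ with $f_\eps-\theta P$ divisible by $\la^m-\eps^m$. Let $\eps\to0$ and then $\theta\to1$, using the Montel theorem.
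\end{proof}

\begin{thm}\label{bal}
The supremum of $K_m(D)$ over all bounded balanced convex domains, of all dimensions, equals $\frac1\pi\log m+O(1)$.
\end{thm}

\begin{proof}
Take admissible data in the half-plane and any bounded holomorphic $\CC^n$-valued $f$ interpolating them. By admissibility,
\begin{equation}\label{weak}
\text{for each }\xi\in D^\circ\text{ there is }\varphi_\xi\in H^\infty\text{ with }|\varphi_\xi|\le1,\ \ \xi\circ f-\varphi_\xi\in BH^\infty.
\end{equation}
Let $\cK(t,s):=|q_t(s)|/(2\pi|s-t|)$ and $K:=\|\cK\|+1$. By Lemma \ref{ker}, $K\le\frac1\pi\log m+C$. Put
$$w_0(t):=\frac1{1+|t|},\qquad w:=\sum_{j\ge0}K^{-j}\cK^jw_0.$$
Then $w\in L^2$, $w\ge w_0$ and $\cK w\le Kw$. In particular there is an outer function $W\in H^2$ with $|W|=w$ on $\RR$.

Let $R$ be the coordinatewise orthogonal projection of $Wf$ onto $H^2\ominus BH^2$. It is rational, $R(\la_j)=W(\la_j)z_j$, and
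$$R(t)=\frac1{2\pi i}\int_\RR W(s)f(s)\frac{1-B(t)\ov{B(s)}}{s-t}\,ds,\qquad t\in\RR.$$
On $\RR$ we have $1-B(t)\ov B=(1-h_t)-B(t)\ov Bq_t$. The first summand contributes nothing to the integral, so
$$R(t)=-\frac{B(t)}{2\pi i}\int_\RR W(s)f(s)\ov{B(s)}\frac{q_t(s)}{s-t}\,ds.$$
This integral vanishes when $f$ is replaced by an element of $BH^\infty$. Hence \eqref{weak} gives $|\xi(R(t))|\le\cK w(t)\le Kw(t)$ almost everywhere, for every $\xi\in D^\circ$. Since $W$ is outer, $R/W$ maps the half-plane into $K\ov D$. It interpolates the data, which proves the upper bound.

For the lower bound return to $\DD$ and put $N:=\lfloor m/2\rfloor$. Define $D\subset\CC^N$ by declaring $D^\circ$ to be the set of vectors $(a_0,\dots,a_{N-1})$ of initial Taylor coefficients of functions from $\OO(\DD,\ov\DD)$. Lemma \ref{jet} applies to
$$P(\la):=\la^{m-N}(1,\la,\dots,\la^{N-1}).$$
Let $K>K_m(D)$ and let $f=(f_0,\dots,f_{N-1})$ be the resulting map. If $(a_j)\in D^\circ$ and $\zeta\in\TT$, then $(a_j\zeta^{-j})\in D^\circ$. So $|\sum_ja_j\zeta^{-j}f_j(\zeta)|\le K$ almost everywhere on $\TT$. Multiplying by $\zeta^{N-m}$ and integrating, we get $|a_0+\dots+a_{N-1}|\le K$. By Landau's theorem \cite{La} the maximum of the left side over $D^\circ$ is
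\[\sum_{j<N}\binom{2j}j^216^{-j}=\frac1\pi\log N+O(1).\qedhere\]
\end{proof}

\section{The Euclidean ball}\label{ball}

\begin{thm}\label{euc}
For the Euclidean unit balls, $\sup_nK_m(\BB_n)=\sqrt{\log m}+O(1)$.
\end{thm}

\begin{proof}
Take admissible data in the half-plane and $f$ as in \eqref{weak}. Let $P_-$ be the orthogonal projection of $L^2$ onto the complement of $H^2$. By the vector Nehari theorem \cite[Chapter 2]{Pe}, the least supremum norm of an interpolating map equals the supremum of $\|G\|_2$ over
$$G=P_-(\ov Bfx),\qquad x\in H^2,\ \|x\|_2=1.$$
Such a $G$ is holomorphic in the lower half-plane, and for $y>0$
$$G'(t-iy)=-\frac1{2\pi i}\int_\RR\frac{\ov{B(s)}f(s)x(s)}{(s-t+iy)^2}\,ds.$$
We may insert the factor $q_t(s)$ in this integral, since $\ov B(1-q_t)\in H^\infty$. After applying $\xi\in\BB_n^\circ$ we may also replace $\xi\circ f$ by $\varphi_\xi$. With the Poisson kernel $\Pi_y(u):=y/(\pi(u^2+y^2))$ we obtain
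$$2y\,|G'(t-iy)|\le\int_\RR\Pi_y(t-s)|q_t(s)||x(s)|\,ds\le S_1(t,y)+S_2(t,y),$$
where, by Lemma \ref{ker},
$$S_1:=\int_{\RR\setminus J(t)}\Pi_y(t-s)|x(s)|\,ds,\qquad S_2:=\int_\RR\Pi_y(t-s)|t-s|\,e(t,s)|x(s)|\,ds.$$
The Plancherel theorem gives $\|G\|_2^2=4\iint|G'(t-iy)|^2y\,dt\,dy$. Thus $\|G\|_2\le\|S_1\|+\|S_2\|$, with the norms taken in $L^2(dt\,dy/y)$. We shall use the identities
\begin{equation}\label{poi}
\int_0^\infty\Pi_y(u)^2\frac{dy}y=\frac1{2\pi^2u^2},\qquad\int_0^\infty\Pi_{2y}(u)\frac{dy}y=\frac1{2|u|}.
\end{equation}
The first of them and the Minkowski inequality give $\|S_2\|\le C$. Next,
$$\|S_1\|^2=\iint M(s,s')|x(s)||x(s')|\,ds\,ds',$$
where
$$M(s,s'):=\int_{\RR\setminus(J(s)\cup J(s'))}\int_0^\infty\Pi_y(t-s)\Pi_y(t-s')\frac{dy}y\,dt.$$
If $J(s)\ne J(s')$, then $\Pi_y*\Pi_y=\Pi_{2y}$ and \eqref{poi} give $M\le L/2$. If $s,s'\in J_j$, then the Cauchy--Schwarz inequality and \eqref{poi} give
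$$M(s,s')\le\frac1{2\pi^2}\int_{\RR\setminus J_j}\frac{dt}{|t-s||t-s'|}.$$
In the notation of the proof of Lemma \ref{ker}, the pairs of the second kind contribute at most $\frac1{2\pi^2}\sum_j\|TP_j|x|\|_2^2\le\frac12$. Hence $\|S_1\|^2\le\log m+C$, and the upper bound follows.

For the lower bound return to $\DD$, put $N:=\lfloor m/2\rfloor$ and
$$P(\la):=\bigl(\la^{m-j}/\sqrt j\,\bigr)_{j=1}^N.$$
For $a\in\ov{\BB_N}$, the Hankel matrix of $\sum_ja_jj^{-1/2}\la^{-j}$ has Hilbert--Schmidt norm $|a|\le1$. By the Nehari theorem, $P$ satisfies the hypothesis of Lemma \ref{jet} for $D=\BB_N$. The Parseval identity for the resulting map gives $K_m(\BB_N)^2\ge\sum_{j=1}^N1/j\ge\log m-C$.
\end{proof}

\section{List of problems}
\begin{enumerate}[(P1)]
\item\label{p1} Does $g=\log c^*$ on $D\times D$ imply $c=\ell$ for every bounded hyperconvex $D$? By Theorem \ref{equiv} it does if no $\pa I_p$ contains an affine disc.
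\item Can the Azukawa metric be replaced by the Sibony metric in Theorem \ref{main}?
\item Let $c$ be an inner distance with compact balls. Does it follow that $c=k$?
\item What is the growth of $\sup_nK_m(D_n)$, where $D_n$ is the unit ball of the $\ell^q$-norm on $\CC^n$ and $1\le q<\infty$, $q\ne2$?
\end{enumerate}

\end{document}
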